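\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\allowdisplaybreaks

\title{Simultaneously Approximating All Norms in Correlation Clustering:\\ Between $5/2$ and $15/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution to correlation clustering can be judged by any norm of the vector that counts the disagreements at each vertex. Cao, Li and Ye showed how to compute, in polynomial time, one clustering that is within a factor $63.3$ of the optimum for every monotone symmetric norm.

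We lower this factor to $15/4$. The algorithm is a deterministic local search in which an edge is slightly discounted when its endpoints have few common neighbors.

We also prove that the factor cannot be lowered below $5/2$. This bound holds regardless of running time, and already for the family of $\ell_p$ norms.
\end{abstract}

\section{Introduction}

Correlation clustering, introduced by Bansal, Blum and Chawla~\cite{BBC04}, asks for a partition of a set of objects that respects given pairwise judgments of similarity. An instance is a graph $G=(V,E)$. Pairs in $E$ are $+$edges and all other pairs are $-$edges. A clustering $\calC$ is a partition of $V$. It disagrees with the $+$edges that it cuts and with the $-$edges that it does not cut. Minimizing the total number of disagreements is APX-hard~\cite{CGW05} and admits small constant approximation ratios; see~\cite{ACN08,CMSY15,CCLLNV24,GS26}.

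A small total may hide a few vertices that are treated very badly. Puleo and Milenkovic~\cite{PM16} therefore proposed to minimize a norm of the \emph{disagreement vector} $\cost_\calC$, whose entry $\cost_\calC(u)$ counts the disagreements at $u$. They obtained a $48$-approximation for each $\ell_p$ norm. Later work reached $7$~\cite{CGS17} and $5$~\cite{KMZ19}. For $\ell_\infty$, arguments based on common neighborhoods give $4$~\cite{HIA24} and $3$~\cite{CRS25}. Each of these algorithms is told which norm to optimize.

Davies, Moseley and Newman~\cite{DMN24} discovered that a single clustering can be a constant approximation for all $\ell_p$ norms together. Cao, Li and Ye~\cite{CLY25} extended this to all monotone symmetric norms and reduced the constant from $6348$ to $63.3$, the best published ratio that we know of. Both papers build a fractional clustering and then lose a further factor of at least $5$ by applying the rounding algorithm of~\cite{KMZ19}.

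\subsection{Our results}

We use the following notion from~\cite{DMN24,CLY25}.

\begin{definition}
Let $F$ be a family of norms. A clustering $\calA$ is a \emph{simultaneous $\rho$-approximation} for $F$ if $f(\cost_\calA)\le \rho\cdot f(\cost_\calC)$ for all $f\in F$ and all clusterings $\calC$.
\end{definition}

Our main result improves the ratio in Theorem~1.2 of~\cite{CLY25}.

\begin{theorem}\label{thm:upper}
There is a deterministic polynomial-time algorithm that, given a correlation clustering instance, outputs a simultaneous $15/4$-approximation for the family of monotone symmetric norms.
\end{theorem}

Some loss is unavoidable. In a star with $n$ leaves, a constant approximation for $\ell_1$ can place only $O(\sqrt n)$ leaves with the center. The center then has about $n$ disagreements, while the $\ell_\infty$ optimum is about $n/2$. This example suggests $2$ as the optimal ratio. Our second result shows that the optimal ratio is larger.

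\begin{theorem}\label{thm:lower}
For every $\rho<5/2$ there is an instance on which no clustering is a simultaneous $\rho$-approximation for the family of $\ell_p$ norms, $p\in[1,\infty]$.
\end{theorem}

For both families, the best ratio achievable on all instances therefore lies in $[5/2,15/4]$. We do not determine its exact value. The running time in Theorem~\ref{thm:upper} is a polynomial of large degree, so our result does not replace the nearly linear time and massively parallel algorithms of~\cite{CLY25}.

\subsection{Overview of Techniques}

\paragraph{Local Search with Cluster Insertions}
We work directly with integral clusterings. The basic move takes a set $S$ out of its current clusters and makes it a new cluster. This move was analyzed for the $\ell_1$ objective by Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang~\cite{CLPTYZ24}.

Suppose for now that some clustering has at most $t$ disagreements at every vertex, and let $S$ be one of its clusters. A vertex of $S$ pays at most $|S|+t$ as a singleton, and at most $t+|S\Delta K|$ in a cluster $K$. So when $|S|>11t/4$, we want our clustering to contain some $K$ with $|S\Delta K|\le 11t/4$.

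If inserting $S$ does not help, an averaging argument bounds $|S|\cdot\min_K|S\Delta K|$ by a sum of charges. A vertex of $S$ is charged $2$ for each non-neighbor in $S$, and $1+2w$ for each of its edges of weight $w$ that leaves $S$. With unit weights the latter charge is $3$, and this loss is real. Split a clique $S$ of size $3t$ into equal parts $I_1,I_2,I_3$, and join each $I_j$ completely to its own clique $Y_j$ of size $t$. The clustering $\{I_j\cup Y_j\}_j$ has as many disagreements as $\{S,Y_1,Y_2,Y_3\}$, yet each of its clusters is at distance $3t$ from $S$.

\paragraph{Discounting Edges}
We therefore make the edges that leave $S$ lighter, without knowing $S$ or $t$. For an edge, consider the larger degree of its endpoints divided by their number of common neighbors. The endpoints of an edge leaving $S$ have at most $2t$ common neighbors, as observed in~\cite{HIA24}. So the ratio is at least $15/8$ on the leaving edges of a vertex that has $t$ of them. In contrast, it is at most $15/11$ between two vertices that are adjacent to all of $S$. We let the weight drop from $1$ to just below $7/8$ between these two values.

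Edges inside $S$ may be discounted as well, but only at a vertex with non-neighbors in $S$. That vertex is charged $2$ per non-neighbor where we can afford $11/4$, and the difference pays for the discount. We never discount a $-$edge, so the weighted objective never overestimates what a vertex gains from its cluster.

Similarity measures of this kind appear in~\cite{CLMNPT21,DMN23,CLY25}. Reweighting is also used in~\cite{CLPTYZ24}, where the weights depend on an earlier local optimum. Our weights depend only on the graph.

\paragraph{From the Maximum to Top-$k$ Norms}
In general some vertices have more than $t$ disagreements, and all our estimates degrade linearly in their excess. If fewer than half of the vertices of $S$ pay more than $15t/4$ in our clustering, we can afford these error terms. Otherwise we use a stronger bound on the average cost in $S$.

\paragraph{The Lower Bound}
Our instance has three kinds of vertices, in very different numbers, so that each kind dominates one $\ell_p$ norm. The most numerous kind forces several large cliques to stay intact. The second kind forces two pairs of them to merge. These merges leave a single remaining vertex without a useful cluster.

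\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:topk} describes the algorithm and bounds its ratio, and Section~\ref{sec:poly} shows that it reaches the required local optimum in polynomial time. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Let $n=|V|$. As in~\cite{CLY25}, $E$ contains all self-loops, so the neighborhood $N(u)$ contains $u$. Let $d(u)=|N(u)|$ and $N(Z)=\bigcup_{u\in Z}N(u)$. An \emph{edge} always means a $+$edge. We write $\calC(u)$ for the cluster of $u$ in $\calC$, so that $\cost_\calC(u)=|N(u)\Delta\,\calC(u)|$. Let $x_+=\max\{x,0\}$.

Whenever a set $S\subseteq V$ is fixed, we write $s=|S|$ and, for $v\in S$,
\[
m_v=|S\setminus N(v)|,\qquad o_v=|N(v)\setminus S|,\qquad c_v=m_v+o_v .
\]
Thus $d(v)=s-m_v+o_v=s+c_v-2m_v$. If $S$ is a cluster of $\calC$, then $c_v=\cost_\calC(v)$. A set as an argument denotes a sum: for example, $c(S)=\sum_{v\in S}c_v$.

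A norm on $\mathbb{R}^n_{\ge0}$ is \emph{monotone} if it is nondecreasing in each coordinate, and \emph{symmetric} if it is invariant under permuting coordinates. The \emph{top-$k$ norm} is the sum of the $k$ largest coordinates. The next lemma rests on work of Chakrabarty and Swamy~\cite{CS19}.

\begin{lemma}[Lemma 2.1 of \cite{CLY25}]\label{lem:topk}
A simultaneous $\rho$-approximation for the top-$k$ norms, $k\in[n]$, is a simultaneous $\rho$-approximation for all monotone symmetric norms.
\end{lemma}

We handle top-$k$ norms through thresholds, which is a standard device; see~\cite{CS19}.

\begin{lemma}\label{lem:threshold}
Suppose that for every clustering $\calC$ and every $t\ge0$,
\begin{equation}\label{eq:threshold}
\sum_{u\in V}\big(\cost_\calA(u)-\rho t\big)_+\le\rho\sum_{u\in V}\big(\cost_\calC(u)-t\big)_+ .
\end{equation}
Then $\calA$ is a simultaneous $\rho$-approximation for all monotone symmetric norms.
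\end{lemma}
\begin{proof}
Fix $k$ and $\calC$, and let $t$ be the $k$-th largest entry of $\cost_\calC$. The top-$k$ norm of $\cost_\calC$ equals $kt+\sum_u(\cost_\calC(u)-t)_+$. The top-$k$ norm of $\cost_\calA$ is at most $k\rho t+\sum_u(\cost_\calA(u)-\rho t)_+$. Now apply \eqref{eq:threshold} and Lemma~\ref{lem:topk}.
\end{proof}

To search for a good move, we use the exhaustive sampling method of Arora, Karger and Karpinski~\cite{AKK99}. Appendix~\ref{sec:akk} contains a short proof of the version that we need.

\begin{lemma}\label{lem:akk}
Fix $\gamma>0$. Let $g(x)=\sum_i\beta_ix_i+\sum_{i\ne j}\alpha_{ij}x_ix_j$ be a polynomial in $\nu$ variables with rational coefficients and $|\alpha_{ij}|\le2$. In deterministic polynomial time one can find $x\in\{0,1\}^\nu$ with $g(x)\ge\max_{x'\in\{0,1\}^\nu}g(x')-\gamma\nu^2$.
\end{lemma}

\section{Simultaneous $15/4$-Approximation for Top-$k$ Norms}\label{sec:topk}

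Throughout Sections~\ref{sec:topk} and~\ref{sec:poly}, we set
\[
\lambda=0.126,\qquad \kappa=15/44,\qquad \epsilon=0.001 .
\]

\subsection{Algorithm}

\paragraph{Weights}
For an edge $uv$ with $u\neq v$, let
\[
r_{uv}=\frac{\max\{d(u),d(v)\}}{|N(u)\cap N(v)|}.
\]
Its \emph{discount} $\ell_{uv}$ is the number $\min\{\lambda,(\lambda-\frac14(\frac{15}8-r_{uv}))_+\}$, rounded up to a multiple of $0.001$. Since $\frac14(\frac{15}{8}-\frac{15}{11})=\frac{45}{352}>\lambda+0.001$, we have
\begin{equation}\label{eq:discount}
0\le\ell_{uv}\le\lambda\qquad\text{and}\qquad
\lambda-\tfrac14\big(\tfrac{15}8-r_{uv}\big)_+\ \le\ \ell_{uv}\ \le\ \tfrac14\big(r_{uv}-\tfrac{15}{11}\big)_+ .
\end{equation}
Self-loops and $-$edges have discount $0$. Define the weight of a pair by
\[
w_{uv}=\begin{cases}1-\ell_{uv}&\text{if }uv\in E,\\-1&\text{otherwise.}\end{cases}
\]
Let $w(X,Y)=\sum_{u\in X}\sum_{v\in Y}w_{uv}$, and define $\ell(X,Y)$ in the same way. We write $w(u,Y)$ for $w(\{u\},Y)$.

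\paragraph{Local search}
The algorithm tries to maximize $\Phi(\calA)=\sum_{K\in\calA}w(K,K)$. To \emph{insert} a set $S$ into $\calA$, remove its vertices from their clusters and add $S$ as a new cluster. Let $\gain(S)$ be the resulting change in $\Phi$.

\begin{definition}
A clustering $\calA$ is \emph{stable} if
\begin{enumerate}
\item[(S1)] $w(u,\calA(u))\ge\max\{1,w(u,K)\}$ for every $u\in V$ and $K\in\calA$, and
\item[(S2)] $\gain(S)\le\epsilon\cdot c(S)$ for every $S\subseteq V$.
\end{enumerate}
\end{definition}

Algorithm~\ref{alg:main} searches for a stable clustering. It uses absolute constants $b$ and $\gamma$ that are chosen in Section~\ref{sec:poly}.

\begin{algorithm}[ht]
\caption{Local search with discounted edges.\\ \textbf{Input}: Graph $G=(V,E)$. \quad \textbf{Output}: A stable clustering $\calA$.}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the weights $w$, and let $\calA$ consist of singletons.
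\Repeat
\If{moving one vertex to another cluster or to a new singleton increases $\Phi$}
\State Make this move.
\Else
\State For each $Z\subseteq V$ with $|Z|\le b$, apply Lemma~\ref{lem:akk} to $\gain(\cdot)$ on the subsets of $N(Z)$.\label{line:search}
\State If one of the sets found has positive gain, insert one such set.
\EndIf
\Until{$\calA$ did not change in this iteration}
\State \Return $\calA$
\end{algorithmic}
\end{algorithm}

The analysis consists of the following two lemmas.

\begin{lemma}\label{lem:poly}
Algorithm~\ref{alg:main} runs in polynomial time and outputs a stable clustering.
\end{lemma}

\begin{lemma}\label{lem:main}
A stable clustering satisfies \eqref{eq:threshold} with $\rho=15/4$, for every $\calC$ and every $t\geq 0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Lemmas~\ref{lem:poly}, \ref{lem:main} and~\ref{lem:threshold}.
\end{proof}

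The rest of this section proves Lemma~\ref{lem:main}.

\paragraph{Notations}
Given $\calA$ and a nonempty set $S$, let $K_1,K_2,\dots$ be the clusters of $\calA$ that meet $S$, and put
\[
I_j=K_j\cap S,\quad X_j=S\setminus K_j,\quad Y_j=K_j\setminus S,\quad
P=\sum_j|I_j||X_j|,\quad Q=\sum_j|I_j||Y_j| .
\]
Let $Q^-$ be the number of $-$edges in $\bigcup_jI_j\times Y_j$, and let $W$ be the total weight of all edges leaving $S$. Every edge has weight in $(0,1]$, so
\begin{equation}\label{eq:Q}
Q\le o(S)+Q^-,\qquad \sum_jw(I_j,Y_j)\le W-Q^-,\qquad W\le o(S).
\end{equation}
Inserting $S$ replaces each $K_j$ by $Y_j$, and hence
\begin{equation}\label{eq:gain}
\gain(S)=w(S,S)-\sum_j\big(w(I_j,I_j)+2w(I_j,Y_j)\big)=\sum_jw(I_j,X_j)-2\sum_jw(I_j,Y_j).
\end{equation}

From now until the end of the section, fix a stable clustering $\calA$, a clustering $\calC$ and a threshold $t\ge0$. For $v\in V$, let $a_v=\cost_\calA(v)$, and let $e_v=(\cost_\calC(v)-t)_+$ be the \emph{excess} of $v$. A cluster $S\in\calC$ is \emph{large} if $s>11t/4$. Each $S\in\calC$ borrows part of the excess of its neighbors, namely
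\[
h(S)=\frac{15}{32}\sum_{y\notin S:\ e_y>0}|N(y)\cap S|\cdot\frac{e_y}{t+e_y}.
\]
A vertex $y$ has at most $t+e_y$ neighbors outside $\calC(y)$. Therefore
\begin{equation}\label{eq:borrow}
\sum_{S\in\calC}h(S)\le\tfrac{15}{32}\,e(V).
\end{equation}

\subsection{Bounding the Weights around a Large Cluster}

Let $S\in\calC$ be large. We first show that the edges inside $S$ are not discounted much. For $v\in S$ we have $s-m_v\ge1$, and we define
\[
\pi_v=\min\Big\{\lambda,\ \max\Big\{\frac{\kappa\, m_v}{s-m_v},\ \frac{11e_v}{32s}\Big\}\Big\}.
\]

\begin{lemma}\label{lem:inside}
For all $u,v\in S$,
\begin{enumerate}
\item[(a)] $\ell_{uv}\le\pi_u+\pi_v$;
\item[(b)] $(s-m_v)\pi_v\le\max\{\kappa m_v,\frac{11}{32}e_v\}$;
\item[(c)] $s\pi_v\le\frac{15}{32}m_v+\frac{11}{32}e_v$.
\end{enumerate}
Moreover, $\ell(S,S)\le2\kappa\, m(S)+\frac{11}{16}e(S)$.
\end{lemma}
\begin{proof}
For (a), we may assume that $uv$ is an edge with $u\ne v$ and $d(u)\ge d(v)$. Let $r'=(s+c_u)/(s-m_v)$. If $r'\le2$, then
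\[
d(u)=s+c_u-2m_u\le r'(s-m_v-m_u)\le r'\,|N(u)\cap N(v)|,
\]
so $r_{uv}\le r'$. If $r'>2$, then $\frac14(r'-\frac{15}{11})>\lambda$. In both cases \eqref{eq:discount} gives $\ell_{uv}\le\frac14(r'-\frac{15}{11})_+$. Since $S$ is large, $s+c_u\le s+t+e_u\le\frac{15}{11}s+e_u$. Therefore
\[
\ell_{uv}\le\frac{\kappa\, m_v}{s-m_v}+\frac{e_u}{4(s-m_v)} .
\]
If $m_v\ge3s/11$, the first term is at least $3\kappa/8>\lambda$, so $\pi_v=\lambda\ge\ell_{uv}$. Otherwise $s-m_v>8s/11$, and the second term is at most $11e_u/(32s)$. Together with $\ell_{uv}\le\lambda$, this proves (a).

Part (b) is immediate from the definition. For (c), if $m_v\ge3s/11$, then $s\pi_v\le\frac{11\lambda}3m_v\le\frac{15}{32}m_v$. Otherwise $s\kappa m_v/(s-m_v)\le\frac{11}8\kappa m_v=\frac{15}{32}m_v$, and (c) follows again.

Finally, only edges are discounted, and $v$ has $s-m_v$ neighbors in $S$. So (a) gives $\ell(S,S)\le2\sum_{v\in S}(s-m_v)\pi_v$, and we apply (b).
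\end{proof}

Next we show that the edges leaving $S$ receive almost the full discount.

\begin{lemma}\label{lem:cross}
$W\le(1-\lambda)\,o(S)+\frac1{32}m(S)+\frac7{32}e(S)+h(S)$.
\end{lemma}
\begin{proof}
Consider an edge $vy$ with $v\in S$ and $y\notin S$. Its endpoints have at most $o_v$ common neighbors outside $S$. They have at most $\cost_\calC(y)\le t+e_y$ common neighbors in $S$. Hence $r_{vy}\ge d(v)/J$, where $J=o_v+t+e_y$. We have $d(v)\ge\frac{11}4t-m_v+o_v$ and $o_v-t\le e_v-m_v$, so
\[
\tfrac{15}8J-d(v)\le\tfrac78(o_v-t)+m_v+\tfrac{15}8e_y\le\tfrac18\,(m_v+7e_v+15e_y).
\]
By \eqref{eq:discount},
\[
w_{vy}\le1-\lambda+\frac{m_v+7e_v+15e_y}{32J}\le1-\lambda+\frac{m_v+7e_v}{32\,o_v}+\frac{15}{32}\cdot\frac{e_y}{t+e_y},
\]
where the last term is read as $0$ if $e_y=0$. Summing over the $o_v$ leaving edges of each $v\in S$ proves the lemma.
\end{proof}

\subsection{Bounding the Top-$k$ Norm Cost}

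We will prove that every cluster $S\in\calC$ satisfies
\begin{equation}\label{eq:local}
\sum_{u\in S}\big(a_u-\tfrac{15}4t\big)_+\le\tfrac{13}4\,e(S)+h(S).
\end{equation}
We begin with two bounds on the cost of a single vertex.

\begin{claim}\label{claim:vertex}
For every $u\in S$ and every $j$,
\begin{align}
a_u&\le d(u)-w(u,\calA(u)),\label{eq:conservative}\\
a_u&\le c_u+|X_j|+|Y_j|-2|X_j\setminus N(u)|+\ell(u,I_j).\label{eq:piece}
\end{align}
\end{claim}
\begin{proof}
We have $a_u=d(u)-|\calA(u)\cap N(u)|+|\calA(u)\setminus N(u)|$. Edges have weight at most $1$ and $-$edges have weight $-1$, which gives \eqref{eq:conservative}. By (S1),
\[
w(u,\calA(u))\ge w(u,K_j)\ge|I_j|-2|I_j\setminus N(u)|-\ell(u,I_j)-|Y_j| .
\]
Substituting this and $d(u)=c_u+s-2m_u$ into \eqref{eq:conservative} gives \eqref{eq:piece}.
\end{proof}

If $S$ is not large, then (S1) and \eqref{eq:conservative} give $a_u\le d(u)\le s+c_u\le\frac{15}4t+e_u$ for all $u\in S$, and \eqref{eq:local} follows. So assume that $S$ is large, and let
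\[
U=\{u\in S:a_u>15t/4\}.
\]
We will repeatedly use $c(S)\le st+e(S)$. We will also use the following consequence of (S2), \eqref{eq:Q} and \eqref{eq:gain}:
\begin{equation}\label{eq:exchange}
\sum_jw(I_j,X_j)\le2W-2Q^-+\epsilon\, c(S).
\end{equation}
The next three lemmas cover all cases.

\begin{lemma}\label{lem:many}
If $|U|\ge s/2$, then \eqref{eq:local} holds.
\end{lemma}
\begin{proof}
By \eqref{eq:gain}, (S2) and \eqref{eq:Q},
\[
\sum_{v\in S}w(v,\calA(v))=w(S,S)-\gain(S)-\sum_jw(I_j,Y_j)\ge w(S,S)-\epsilon\, c(S)-W .
\]
Also $\sum_{v\in S}d(v)-w(S,S)=c(S)+\ell(S,S)$. Summing \eqref{eq:conservative} over $S$ and applying Lemmas~\ref{lem:inside} and~\ref{lem:cross}, we get
\begin{align*}
a(S)&\le(1+\epsilon)c(S)+\ell(S,S)+W\\
&\le(1+\epsilon)c(S)+\big(2\kappa+\tfrac1{32}\big)m(S)+(1-\lambda)o(S)+\tfrac{29}{32}e(S)+h(S)\\
&\le\tfrac{15}8c(S)+\tfrac{29}{32}e(S)+h(S)\ \le\ \tfrac{15}8st+\tfrac{89}{32}e(S)+h(S).
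\end{align*}
The third inequality uses $2\kappa+\frac1{32}<1-\lambda$ and $2-\lambda+\epsilon=\frac{15}8$. The left side of \eqref{eq:local} is at most $a(S)-\frac{15}4t|U|\le a(S)-\frac{15}8st$, and $\frac{89}{32}<\frac{13}4$.
\end{proof}

The following case is the one that determines the ratio.

\begin{lemma}\label{lem:split}
If $|U|<s/2$ and $|I_j|\le17s/20$ for all $j$, then \eqref{eq:local} holds.
\end{lemma}
\begin{proof}
Fix $u\in S$. We average \eqref{eq:piece} over $j$ with coefficients $|I_j|/s$. Each non-neighbor of $u$ in $S$ lies in $X_j$ for all but one index $j$, so
\[
\sum_j\frac{|I_j|}s\cdot2|X_j\setminus N(u)|\ge2\cdot\tfrac3{20}\,m_u=0.3\,m_u .
\]
Lemma~\ref{lem:inside}(a) gives $\ell(u,I_j)\le|N(u)\cap I_j|\,\pi_u+\pi(I_j)$. By Lemma~\ref{lem:inside}(b) and $\kappa<\frac{11}{32}$,
\[
\sum_j\frac{|I_j|}s\,|N(u)\cap I_j|\,\pi_u\le\tfrac{17}{20}(s-m_u)\pi_u\le0.3\,(m_u+e_u).
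\]
The terms in $m_u$ cancel, and we obtain
\begin{equation}\label{eq:R}
a_u\le c_u+0.3\,e_u+\frac Rs,\qquad\text{where}\quad R=P+Q+\sum_j|I_j|\,\pi(I_j).
\end{equation}

It remains to bound $R$. For $v\in I_j$, let $m'_v=|X_j\setminus N(v)|\le m_v$. The set of pairs $\bigcup_jI_j\times X_j$ is symmetric, so Lemma~\ref{lem:inside}(a) yields
\[
\sum_jw(I_j,X_j)\ge P-\sum_j\sum_{v\in I_j}\Big(2m'_v+2\big(|X_j|-m'_v\big)\pi_v\Big).
\]
Since $|X_j|+|I_j|=s$ and $\pi_v\le1$, every $v\in I_j$ satisfies
\[
2m'_v+2\big(|X_j|-m'_v\big)\pi_v+|I_j|\pi_v\le2m'_v+2(s-m'_v)\pi_v\le2m_v+2(s-m_v)\pi_v .
\]
We combine the last two displays with \eqref{eq:exchange} and with $Q\le o(S)+Q^-$. Then we apply Lemmas~\ref{lem:inside}(b) and~\ref{lem:cross}:
\begin{align*}
R&\le\sum_{v\in S}\big(2m_v+2(s-m_v)\pi_v\big)+2W+o(S)+\epsilon\, c(S)\\
&\le\big(2+2\kappa+\tfrac1{16}+\epsilon\big)m(S)+(3-2\lambda+\epsilon)\,o(S)+\tfrac98e(S)+2h(S).
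\end{align*}
The coefficient of $m(S)$ is less than $2.746$, and that of $o(S)$ is $2.749$. Hence
\[
R\le\tfrac{11}4c(S)+\tfrac98e(S)+2h(S)\le\tfrac{11}4st+\tfrac{31}8e(S)+2h(S).
\]
Substituting into \eqref{eq:R} and using $c_u\le t+e_u$, we get
\[
a_u-\tfrac{15}4t\le1.3\,e_u+\frac{\frac{31}8e(S)+2h(S)}s .
\]
Now sum over $u\in U$. Since $|U|<s/2$ and $1.3+\frac{31}{16}<\frac{13}4$, this proves \eqref{eq:local}.
\end{proof}

In the remaining case, one cluster of $\calA$ contains most of $S$, and we compare with that cluster alone.

\begin{lemma}\label{lem:dominant}
If $|U|<s/2$ and $|I_j|>17s/20$ for some $j$, then \eqref{eq:local} holds.
\end{lemma}
\begin{proof}
Assume that $j=1$. Since $P\ge2|I_1||X_1|$, we have
\[
\sum_jw(I_j,X_j)\ge2|I_1||X_1|-2m(S)-\ell(S,S).
\]
Also $|I_1||Y_1|\le o(S)+Q^-$. By \eqref{eq:exchange} and Lemmas~\ref{lem:inside} and~\ref{lem:cross},
\begin{align*}
|I_1|\big(|X_1|+|Y_1|\big)&\le m(S)+\tfrac12\ell(S,S)+W+o(S)+\tfrac\epsilon2c(S)\\
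&\le1.38\,m(S)+1.875\,o(S)+\tfrac9{16}e(S)+h(S).
\end{align*}
Divide by $|I_1|>17s/20$, and add the bound $\pi(I_1)\le\frac1s\big(\frac{15}{32}m(S)+\frac{11}{32}e(S)\big)$ from Lemma~\ref{lem:inside}(c). This gives
\[
|X_1|+|Y_1|+\pi(I_1)\le\frac{\frac94c(S)+\frac54e(S)+2h(S)}s\le\tfrac94t+\frac{\frac72e(S)+2h(S)}s .
\]
For $u\in S$, Lemma~\ref{lem:inside}(a) and (b) give $\ell(u,I_1)\le(s-m_u)\pi_u+\pi(I_1)\le\frac12c_u+\pi(I_1)$. So by \eqref{eq:piece},
\[
a_u\le\tfrac32c_u+|X_1|+|Y_1|+\pi(I_1)\le\tfrac{15}4t+\tfrac32e_u+\frac{\frac72e(S)+2h(S)}s .
\]
Summing over $u\in U$ proves \eqref{eq:local}, because $|U|<s/2$ and $\frac32+\frac74=\frac{13}4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We have shown \eqref{eq:local} for every $S\in\calC$. Summing over $S$ and using \eqref{eq:borrow},
\[
\sum_{u\in V}\big(a_u-\tfrac{15}4t\big)_+\le\big(\tfrac{13}4+\tfrac{15}{32}\big)e(V)\le\tfrac{15}4e(V).\qedhere
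\]
\end{proof}

\section{Finding a Stable Clustering in Polynomial Time}\label{sec:poly}

This section proves Lemma~\ref{lem:poly}. Condition (S2) concerns exponentially many sets, and it allows an error proportional only to $c(S)$. We first prove it with an additional error of order $s^2$, and then remove that error with the help of (S1).

Let $\delta=\epsilon^2/200$. Let $b$ be the least integer with $4(2/3)^b\le\delta/2$, and let $\gamma=\delta/\big(2b^2(1+4/\delta)^2\big)$.

\subsection{Running Time}

We can rewrite \eqref{eq:gain} as
\begin{equation}\label{eq:quadratic}
\gain(S)=w(S,S)+\sum_jw(I_j,I_j)-2\sum_{v\in S}w(v,\calA(v)).
\end{equation}
This is a quadratic polynomial in the indicator vector of $S$. An ordered pair $u\ne v$ has coefficient $2w_{uv}$ if $\calA(u)=\calA(v)$, and $w_{uv}$ otherwise. So Lemma~\ref{lem:akk} applies in Line~\ref{line:search}, and each iteration takes polynomial time. The value $\Phi$ is a multiple of $0.001$, starts at $n$ and never exceeds $n^2$. Hence there are $O(n^2)$ iterations.

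Let $\calA$ be the output. Moving $u$ to another cluster $K$, or to a new singleton (take $K=\emptyset$), changes $\Phi$ by $2\big(w(u,K)+1-w(u,\calA(u))\big)$. No such move increases $\Phi$, so (S1) holds. Line~\ref{line:search} found no set of positive gain, so
\begin{equation}\label{eq:searched}
\gain(T)\le\gamma\,|N(Z)|^2\qquad\text{whenever }|Z|\le b\text{ and }T\subseteq N(Z).
\end{equation}

\subsection{Bounding the Gain of an Arbitrary Set}

\begin{lemma}\label{lem:additive}
Every nonempty $S\subseteq V$ satisfies $\gain(S)\le\delta\,(s^2+c(S))$.
\end{lemma}
\begin{proof}
For any set $T$ and any $v\in T$, \eqref{eq:quadratic} and (S1) give
\begin{align}
\gain(T)-\gain(T\setminus\{v\})&=2w(v,T)+2w(v,T\cap\calA(v))-2-2w(v,\calA(v))\notag\\
&\le6|N(v)\cap T|-2|T|.\label{eq:marginal}
\end{align}
In particular, deleting a vertex from a subset of $S$ lowers its gain by at most $4s$.

First delete from $S$ all vertices with $d(v)>(1+4/\delta)s$. Each of them has $c_v>4s/\delta$, so the gain drops by at most $\delta c(S)$. Let $T$ be a subset of the remaining vertices with maximum gain. If $T$ is empty, we are done. Otherwise, by \eqref{eq:marginal} and the choice of $T$, each $v\in T$ has at least $|T|/3$ neighbors in $T$.

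Let $Z$ consist of $b$ independent uniform samples from $T$. The expected size of $T\setminus N(Z)$ is at most $(2/3)^bs$. Fix a choice of $Z$ that attains this bound. Deleting $T\setminus N(Z)$ lowers the gain by at most $4(2/3)^bs^2\le\delta s^2/2$. Since $|N(Z)|\le b(1+4/\delta)s$, inequality \eqref{eq:searched} gives $\gain(T\cap N(Z))\le\delta s^2/2$. Adding the three bounds proves the lemma.
\end{proof}

The next lemma shows that a set close to an existing cluster has only a second-order gain.

\begin{lemma}\label{lem:close}
For every nonempty $S$ and every $j$, we have $\gain(S)\le2(|X_j|+|Y_j|)^2$.
\end{lemma}
\begin{proof}
Write $K,I,X,Y$ for $K_j,I_j,X_j,Y_j$. By (S1), $\sum_{v\in S}w(v,\calA(v))\ge w(S,K)$. Also $\sum_{i}w(I_i,I_i)\le w(I,I)+|X|^2$. So \eqref{eq:quadratic} gives
\[
\gain(S)\le w(S,S)+w(I,I)-2w(S,K)+|X|^2=w(X,X)+|X|^2-2w(S,Y).
\]
Again by (S1), $w(K,Y)\ge0$. Hence
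\[
w(S,Y)=w(K,Y)-w(Y,Y)+w(X,Y)\ge-|Y|^2-|X||Y| .
\]
Altogether, $\gain(S)\le2|X|^2+2|Y|^2+2|X||Y|$.
\end{proof}

\subsection{Wrapping up: Proof of Lemma~\ref{lem:poly}}

It remains to prove (S2). Suppose that some set $S$ has $g:=\gain(S)>\epsilon c(S)$. Then $g>0$ and $S\neq\emptyset$. Lemma~\ref{lem:additive} gives $g\le\delta s^2+\delta g/\epsilon$, and so
\begin{equation}\label{eq:small}
g\le2\delta s^2=\epsilon^2s^2/100 .
\end{equation}
Every edge has weight at least $1-\lambda$. By \eqref{eq:gain} and \eqref{eq:Q},
\[
g\ge(1-\lambda)P-2m(S)-2o(S)+2Q^- .
\]
It follows that
\[
P+Q\le P+Q^-+o(S)\le\frac{g+2c(S)}{1-\lambda}+c(S)\le2g+4c(S)\le\frac{5g}\epsilon .
\]
Since $P+Q=\sum_j|I_j|(|X_j|+|Y_j|)$ and $\sum_j|I_j|=s$, some index $j$ has $|X_j|+|Y_j|\le5g/(\epsilon s)$. Lemma~\ref{lem:close} now gives $g\le50g^2/(\epsilon s)^2$, that is, $g\ge\epsilon^2s^2/50$. This contradicts \eqref{eq:small}.\qed

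\section{A Lower Bound of $5/2$}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. The instance depends on an integer $M$, and all asymptotic notation refers to $M\to\infty$.

\subsection{Construction}

Take disjoint cliques $V_1,V_2,V_3,V_4$ of size $3M$ and $V_5$ of size $8M$. Between $V_1$ and $V_2$, and between $V_3$ and $V_4$, place a bipartite graph with the following properties:
\begin{itemize}
\item every vertex has $M\pm o(M)$ neighbors on the other side;
\item any subsets $X$ and $Y$ of the two sides span $|X||Y|/3\pm o(M^2)$ edges.
\end{itemize}
By Hoeffding's inequality and a union bound, a random bipartite graph of density $1/3$ has both properties with probability $1-o(1)$.

Fix subsets $V_1'\subseteq V_1$ and $V_4'\subseteq V_4$ of size $2M$, and $V_5'\subseteq V_5$ of size $4M$. Add the following \emph{auxiliary} vertices, where $k=\lfloor M/\ln M\rfloor$:
\begin{itemize}
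\item a set $U_1$ of $k$ vertices, each adjacent to all of $V_1\cup V_2\cup V_4'$;
\item a set $U_2$ of $k$ vertices, each adjacent to all of $V_3\cup V_4\cup V_1'$;
\item one vertex $z$, adjacent to all of $V_1\cup V_4\cup V_5'$.
\end{itemize}
Apart from self-loops, there are no other edges. The graph has $(20+o(1))M$ vertices.

Let $p=\sqrt{\ln\ln M}$ and $q=\sqrt{\ln M}$. We write $\opt_p$, $\opt_q$ and $\opt_\infty$ for the optimal values under the corresponding norms.

\begin{lemma}\label{lem:opts}
We have $\opt_p\le(1+o(1))M^{1+1/p}$, $\ \opt_q\le(2+o(1))M^{1+1/q}$ and $\opt_\infty\le(4+o(1))M$.
\end{lemma}
\begin{proof}
For $\ell_p$, use the five cliques as clusters and leave the auxiliary vertices as singletons. Each clique vertex has cost at most $(1+o(1))M$, and each auxiliary vertex has cost at most $10M$. Since $(2k+1)10^p\le M$ for large $M$, the norm is at most $(21M)^{1/p}(1+o(1))M$. This suffices, as $21^{1/p}\to1$.

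For $\ell_q$, use the clusters $V_1\cup V_2\cup U_1$, $\ V_3\cup V_4\cup U_2$, $\ V_5$ and $\{z\}$. The vertex $z$ has cost $10M$, and every other vertex has cost at most $(2+o(1))M$. Since $5^q\le M$ for large $M$, the norm is at most $(22M)^{1/q}(2+o(1))M$.

For $\ell_\infty$, use the clusters $V_1\cup V_4\cup U_1\cup U_2\cup\{z\}$, $\ V_2$, $V_3$ and $V_5$. Up to $o(M)$, a vertex of $V_1\cup V_4\cup U_1\cup U_2$ has cost $3M+M$, the vertex $z$ has cost $4M$, and all other vertices have cost at most $M$.
\end{proof}

\subsection{Bounding the Ratio}

Fix $\rho<\rho'<5/2$. Suppose that for arbitrarily large $M$, some clustering $\calA$ is a $\rho$-approximation for $\ell_p$, $\ell_q$ and $\ell_\infty$. The guarantee for $\ell_p$ alone leaves few possibilities for $\calA$.

\begin{lemma}\label{lem:rigid}
For each $i\in[5]$, one cluster $K_i\in\calA$ contains all but $o(M)$ vertices of $V_i$. If $K_i=K_j$ with $i<j$, then $(i,j)$ is $(1,2)$ or $(3,4)$.
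\end{lemma}
\begin{proof}
Call a vertex \emph{good} if its cost in $\calA$ is at most $\rho'M$. By Lemma~\ref{lem:opts}, the number of vertices that are not good is at most $M\big((1+o(1))\rho/\rho'\big)^p=o(M)$. For the first statement, it suffices to show that the cluster of any good vertex of $V_i$ contains more than half of $V_i$. All good vertices of $V_i$ then share a cluster.

This is clear for $V_5$, because $\rho'M<|V_5|/2$. Now let $K$ contain a good vertex of $V_1$; the cases of $V_2$, $V_3$ and $V_4$ are identical. Put $X=K\cap V_1$ and $Y=K\cap V_2$. The good vertex has cost at least $3M-|X|$, so $|X|\ge M/2$. Counting only disagreements within $V_1\cup V_2$, the total cost of $X$ is at least
\[
|X|\Big(3M-|X|+\tfrac13\big(3M-|Y|\big)+\tfrac23|Y|\Big)-o(M^2)\ \ge\ |X|\big(4M-|X|\big)-o(M^2).
\]
On the other hand, this total is at most $\rho'M|X|+o(M^2)$, since only $o(M)$ vertices are not good and each has cost $O(M)$. Thus $|X|\ge(4-\rho'-o(1))M>3M/2$, as required.

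For the second statement, suppose that $K_i=K_j$ and that there are no edges between $V_i$ and $V_j$. Then a good vertex of $V_i$ has cost at least $3M-o(M)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $o(M)$ auxiliary vertices. So by Lemma~\ref{lem:rigid}, each cluster of $\calA$ differs in $o(M)$ vertices from a union of zero, one or two of the cliques.

Suppose that $K_1\ne K_2$. Then these unions are among $\emptyset,V_1,\dots,V_5$ and $V_3\cup V_4$. Each of them differs from $V_1\cup V_2\cup V_4'$ in at least $5M$ vertices. So every vertex of $U_1$ has cost at least $(5-o(1))M$. Since $(\ln M)^{1/q}\to1$,
\[
\|\cost_\calA\|_q\ge k^{1/q}(5-o(1))M=(5-o(1))M^{1+1/q}\ge\big(\tfrac52-o(1)\big)\opt_q .
\]
This is a contradiction, so $K_1=K_2$. The same argument with $U_2$ shows that $K_3=K_4$.

The unions that occur are therefore among $\emptyset$, $V_1\cup V_2$, $V_3\cup V_4$ and $V_5$. Each of them differs from $V_1\cup V_4\cup V_5'$ in exactly $10M$ vertices. Hence
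\[
\cost_\calA(z)\ge(10-o(1))M\ge\big(\tfrac52-o(1)\big)\opt_\infty ,
\]
which is again a contradiction. So for all large enough $M$, no clustering is a $\rho$-approximation for all three norms.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:akk}}\label{sec:akk}

The argument follows~\cite{AKK99}. Put $\alpha_{ii}=0$ and $\sigma_i(x)=\sum_j\alpha_{ij}x_j$, so that $g(x)=\sum_i(\beta_i+\sigma_i(x))x_i$. Let $x^*$ maximize $g$ over $\{0,1\}^\nu$, and let $k=\lceil4/\gamma\rceil^2$.

Sample indices $j_1,\dots,j_k$ independently and uniformly, and let $\hat\sigma_i=\frac\nu k\sum_{l=1}^k\alpha_{ij_l}x^*_{j_l}$. Then $\hat\sigma_i$ has mean $\sigma_i(x^*)$ and variance at most $4\nu^2/k$. So some sample satisfies
\[
\sum_i|\hat\sigma_i-\sigma_i(x^*)|\le2\nu^2/\sqrt k .
\]
We enumerate all $(2\nu)^k$ choices of the indices and of the values $x^*_{j_l}$. For each choice, we solve the linear program
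\[
\max\ \sum_i(\beta_i+\hat\sigma_i)x_i\qquad\text{s.t.}\qquad\sum_i|\hat\sigma_i-\sigma_i(x)|\le2\nu^2/\sqrt k,\quad x\in[0,1]^\nu .
\]
At every feasible point, the objective differs from $g$ by at most $2\nu^2/\sqrt k$. For the right choice, $x^*$ is feasible. So the optimal point $x$ for that choice has $g(x)\ge g(x^*)-4\nu^2/\sqrt k\ge g(x^*)-\gamma\nu^2$.

Since $g$ is affine in each variable, we can round the coordinates to $0$ or $1$ one at a time without decreasing $g$. We return the best rounded point over all choices with a feasible program.\qed

\end{document}
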